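\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}

\begin{document}

\title[Ceresa cycles via explicit rational equivalences]{Ceresa cycles of cyclic Fermat quotients via explicit rational equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14C25, 14C15, 14H40}
\keywords{Ceresa cycle, Fermat quotient, Chow group, Abel--Jacobi map, modified diagonal}

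\begin{abstract}
Lilienfeldt and Shnidman proved that the Ceresa cycles of $y^3=x^4+1$ and $y^3=x^5+1$ have torsion Abel--Jacobi images, and that the first is torsion modulo algebraic equivalence. We obtain both results from one short argument, which shows that the two cycles are torsion modulo rational equivalence and bounds their orders. The argument consists of three explicit relations among curves in the cube of the affine model, followed by an inequality for three integers. It uses no cohomology, no motives and no computer.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective curve $C$ over a field $k$ and a base point $e\in C(k)$, and embed $C$ in its Jacobian $J$ by $\iota(p)=[p-e]$. The difference
\[
\kappa_e(C):=\iota(C)-[-1]^*\iota(C)\in \CH_1(J)
\]
is the \emph{Ceresa cycle}. It is homologically trivial, so it has a class $\kappa(C)$ in the Griffiths group $\Gr_1(J)$ and, when $k\subset\C$, an image under the complex Abel--Jacobi map. For a very general complex curve of genus at least $3$ it has infinite order \cite{ceresa}.

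Beauville \cite{beauville} found that the Abel--Jacobi image is nevertheless torsion for the non-hyperelliptic curve $D^9\colon y^3=x^4+x$, and with Schoen \cite{beauvilleschoen} he proved the same for $\kappa(D^9)$. Lilienfeldt and Shnidman found two more cyclic Fermat quotients of this kind, the smooth projective models of
\[
D^{12}\colon y^3=x^4+1 \qquad\text{and}\qquad D^{15}\colon y^3=x^5+1 .
\]
Their main theorem \cite[Thm.\ 1.1]{LS} says that both Ceresa cycles, based at infinity, have torsion Abel--Jacobi image. By a separate argument they show that $\kappa(D^{12})$ is torsion \cite[Thm.\ 1.2]{LS}.

\subsection{A direct proof}

We prove both theorems at once, in the following stronger form. Write $\zeta_m$ for a primitive $m$-th root of unity.

\begin{theorem}\label{thm:main}
Let $m\in\{12,15\}$, let $e$ be the point at infinity of $D^m$, and let $k$ be a field containing $\Q(\zeta_m)$. Then
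\[
6m^2\,\kappa_e(D^m)=0 \quad\text{in } \CH_1(J).
\]
In particular, the complex Abel--Jacobi image of $\kappa_e(D^m)$ and the class $\kappa(D^m)\in\Gr_1(J)$ are torsion.
\end{theorem}

Let $U$ be the affine curve. By a formal argument, it suffices to show that the small diagonal is torsion in $\CH_1(U^3)$. We translate the diagonal by roots of unity acting on the coordinates, and observe that several sums of translates are complete intersections, hence rationally trivial. The key one is cut out by
\begin{equation}\label{eq:key}
x_1x_2=x_3^2,\qquad y_1y_2=y_3^2 .
\end{equation}
These relations kill every eigencomponent of the diagonal.

\subsection{Earlier proofs}

The Abel--Jacobi statement is proved in \cite{LS} by Beauville's method. One describes the tangent space of the intermediate Jacobian by Hodge theory, finds an eigenbasis of differentials, and lists the eigenvalues of an automorphism on that tangent space, to see that it has finitely many fixed points. This is short, but by itself it does not show that the cycle or its Griffiths class is torsion. The proof in \cite{LS} that $\kappa(D^{12})$ is torsion follows \cite{beauvilleschoen}. It needs Reid's criterion for canonical singularities, the uniruledness of a quotient of $J$, and a study of a Prym variety.

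Torsion in the Chow group is also known. Qiu and Zhang \cite{qiuzhang} prove it when $(H^1(C)^{\otimes 3})^{\Aut(C)}=0$, using the action of divisorial correspondences on cohomology. This covers $D^{12}$, through its automorphism group of order $48$. The criterion of Laga and Shnidman \cite[Thm.\ A]{lagashnidman} requires only $H^3(J)_{\mathrm{prim}}^{\Aut(C)}=0$, and covers $D^9$ and $D^{15}$ as well. It rests on the Chow--K\"unneth decomposition of $J$ and on Kimura's theory of finite-dimensional motives \cite{kimura}.

Apart from the explicit bound, the contribution of this note is therefore the proof. It uses none of the results just mentioned, and of the theory of cycles it needs only the first chapter of \cite{fulton}.

\subsection{Outline}

Section \ref{s:prelim} reduces Theorem \ref{thm:main} to a statement about the diagonal. Section \ref{s:twisted} proves that statement and discusses the origins of the ideas. Section \ref{s:D9}, which the main theorem does not need, adapts the argument to $D^9$.

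\section{Preliminaries}\label{s:prelim}

Let $n\in\{4,5\}$, $m=3n$ and $C=D^m$, over a field $k\supset\Q(\zeta_m)$. Since $3\nmid n$, the function $x$ has a single pole $e$, of order $3$. The complement $U=C\setminus\{e\}$ is the smooth affine curve $y^3=x^n+1$. The group $G=\mu_n\times\mu_3$, of order $m$, acts on $U$ and on $C$ by
\[
(\xi,\omega)\cdot(x,y)=(\xi x,\omega y).
\]
We write points of $U^3$ as $(p_1,p_2,p_3)$, with $p_i=(x_i,y_i)$. Let $\Delta\subset U^3$ be the curve $p_1=p_2=p_3$, and let $\delta\in\CH_1(U^3)$ be its class.

\subsection{Chow groups}

Chow groups have integer coefficients. We use three standard facts.
\begin{enumerate}
\item[(F1)] Push-forward along a proper morphism preserves rational equivalence \cite[Thm.\ 1.4]{fulton}.
\item[(F2)] If $Y\subset X$ is closed, then $\CH_1(X\setminus Y)$ is the quotient of $\CH_1(X)$ by the classes of the curves in $Y$ \cite[Prop.\ 1.8]{fulton}.
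\item[(F3)] If two regular functions on a smooth threefold cut out a one-dimensional scheme, then the cycle of that scheme is rationally trivial. Indeed, it is a sum of divisors of the second function on the components of the zero scheme of the first \cite[Lem.\ 1.7.2]{fulton}.
\end{enumerate}

\subsection{Reduction to the diagonal}

The alternating sum in the next proof is that of Gross and Schoen \cite{grossschoen}, twisted by the automorphism of order $3$.

\begin{lemma}\label{l:reduction}
There is a homomorphism $\CH_1(U^3)\to\CH_1(J)$ sending $\delta$ to $3\kappa_e(C)$.
\end{lemma}

\begin{proof}
Let $\rho$ generate $\mu_3\subset G$. For $I\subset\{1,2,3\}$, define $f_I\colon C^3\to J$ by $f_I(p_1,p_2,p_3)=\sum_{i\in I}\iota(\rho^ip_i)$. By (F1) we have a homomorphism
\[
\Psi=\sum_{I}(-1)^{|I|+1}(f_I)_*\colon \CH_1(C^3)\longrightarrow\CH_1(J).
\]
On a curve contained in $\{p_i=e\}$, the maps $f_I$ and $f_{I\cup\{i\}}$ agree, so the terms of $\Psi$ cancel in pairs. By (F2), $\Psi$ factors through $\CH_1(U^3)$.

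For $p\in U$, the function $x-x(p)$ has divisor $(p)+(\rho p)+(\rho^2p)-3(e)$. Hence $\iota+\iota\rho+\iota\rho^2=0$. On the diagonal of $C^3$, the map $f_I$ is therefore constant if $|I|$ is $0$ or $3$, equal to $\iota\rho^i$ if $I=\{i\}$, and equal to $-\iota\rho^i$ if $I$ is the complement of $\{i\}$. Thus $\Psi(\delta)=3\,\iota(C)-3\,[-1]^*\iota(C)$.
\end{proof}

\section{Twisted diagonals}\label{s:twisted}

The group $G^3$ acts on $U^3$, and its diagonal subgroup preserves $\Delta$. We call the following subgroups of $G^3$ \emph{special}:
\begin{enumerate}
\item[(a)] $\mu_3$ or $\mu_n$, placed in one of the three factors;
\item[(b)] $\{(g,g^{-1}) : g\in G\}$, placed in two of the three factors.
\end{enumerate}
Each of them meets the diagonal subgroup trivially.

\subsection{Three relations}

\begin{lemma}\label{l:relations}
If $H\subset G^3$ is special, then $2\sum_{h\in H}h\delta=0$ in $\CH_1(U^3)$.
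\end{lemma}

\begin{proof}
By symmetry we may assume that $H$ lies in the first factor in case (a), and in the first two factors in case (b).

(a) On the surface $\{p_2=p_3\}\simeq U^2$, the cycle $\sum_{h\in H}h\Delta$ is the divisor of $x_1-x_2$ if $H=\mu_3$, and the divisor of $y_1-y_2$ if $H=\mu_n$.

(b) Let $Z\subset U^3$ be the subscheme defined by $x_1x_2=x_3^2$ and $y_1y_2=y_3^2$. By (F3), it suffices to show that $Z$ is a curve with cycle $2\sum_{h\in H}h\Delta$. Put $t_i=x_i^n=y_i^3-1$. Raising the two equations to the powers $n$ and $3$ gives
\[
t_1t_2=t_3^2,\qquad (t_1+1)(t_2+1)=(t_3+1)^2 .
\]
After subtracting the first from the second and eliminating $t_2$, this system becomes
\begin{equation}\label{eq:line}
t_1+t_2=2t_3,\qquad (t_1-t_3)^2=0,
\end{equation}
which defines the line $t_1=t_2=t_3$ in $\A^3$ with multiplicity $2$.

The fibres of $x^n\colon U\to\A^1$ are the $G$-orbits, so $Z$ is supported on the curves $(g,g',1)\Delta$ with $g,g'\in G$. Such a curve satisfies the equations of $Z$ exactly when $gg'=1$. Since two equations on a threefold have no isolated solutions, the components of $Z$ are the curves $h\Delta$ with $h\in H$.

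At the generic point of $h\Delta$, all the $x_i$ and $y_i$ are units. Hence the map $(t_1,t_2,t_3)\colon U^3\to\A^3$ is \'etale there. Moreover, taking powers did not change the local ideal of $Z$, because $(u^r-v^r)/(u-v)$ is a unit wherever $u=v\neq0$. So $h\Delta$ has multiplicity $2$ in $Z$, by \eqref{eq:line}.
\end{proof}

\subsection{Characters and conclusion}

\begin{lemma}\label{l:characters}
A character of $G^3$ that is trivial on the diagonal subgroup is trivial on some special subgroup.
\end{lemma}

\begin{proof}
Write the character as $(\chi_1,\chi_2,\chi_3)$, where $\chi_i(\xi,\omega)=\xi^{a_i}\omega^{b_i}$ with $0\le a_i<n$ and $0\le b_i<3$. By hypothesis, $n\mid a_1+a_2+a_3$ and $3\mid b_1+b_2+b_3$.

Suppose that the character is non-trivial on every special subgroup. By type (a), all the $a_i$ and $b_i$ are non-zero, which forces $b_1=b_2=b_3$. By type (b), the $\chi_i$ are pairwise distinct. The $a_i$ are therefore three distinct elements of $\{1,\dots,n-1\}$. As $n\le5$, we get
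\[
n<6\le a_1+a_2+a_3\le 3n-6<2n,
\]
so the sum is not divisible by $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma$ be the quotient of $G^3$ by its diagonal subgroup. It has order $m^2$, and $\gamma\delta$ is well defined for $\gamma\in\Gamma$. For each character $\chi$ of $\Gamma$, put
\[
\delta_\chi=\sum_{\gamma\in\Gamma}\chi(\gamma)\,\gamma\delta\ \in\ \CH_1(U^3)\otimes\Z[\zeta_m].
\]
By Lemma \ref{l:characters}, $\chi$ is trivial on some special subgroup $H$, which embeds in $\Gamma$. Summing over one coset of $H$ at a time, Lemma \ref{l:relations} gives $2\delta_\chi=0$. By orthogonality of characters,
\[
2m^2\delta=\sum_\chi2\delta_\chi=0 .
\]
This holds already in $\CH_1(U^3)$, since $\Z$ is a direct summand of $\Z[\zeta_m]$. Lemma \ref{l:reduction} now gives $6m^2\kappa_e(C)=0$. The last assertion of the theorem follows, because the Abel--Jacobi map and the projection to $\Gr_1(J)$ are homomorphisms on the group of homologically trivial classes.
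\end{proof}

\begin{remark}
The cycle is also torsion over $\Q$. Base change to $\Q(\zeta_m)$ followed by push-forward is multiplication by $\varphi(m)$, so $6m^2\varphi(m)$ kills $\kappa_e(D^m)$ in $\CH_1(J_\Q)$.
\end{remark}

\subsection{Discussion and related work}

Lemma \ref{l:reduction} is an instance of the known link between the Ceresa cycle and the modified diagonal of \cite{grossschoen}, whose restriction to $U^3$ is $\delta$. For arbitrary curves, see Colombo--van Geemen \cite{colombovangeemen} and Zhang \cite[Thm.\ 1.5.5]{zhang}, and see \cite{LMPRT} for an integral version. The twist by $\rho$ lets us reach $\kappa_e(C)$ without decomposing the Chow group of $J$.

Decomposing the diagonal under $G^3$ is an idea found in Qiu--Zhang \cite[\S2]{qiuzhang}. The characters of $G$ in $H^1(C)$ are the $\xi^a\omega^b$ with $0<a<n$ and $0<b<3$, each occurring once. The relations of type (a) alone thus amount to their criterion for the group $G$. That criterion is not met for either curve, as one sees by taking all $b_i=1$ and $(a_1,a_2,a_3)=(1,1,n-2)$. The relations of type (b) remove the triples with a repeated character. In these terms Lemma \ref{l:characters} says that $(\bigwedge^3H^1(C))^G=0$, so it is a uniform version of Beauville's eigenvalue condition, which is checked by enumeration in \cite{LS}.

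The curve \eqref{eq:key} therefore does the work that finite-dimensionality does in \cite{lagashnidman}. It comes from the map $U^2\to\A^2$ given by $(x_1x_2,y_1y_2)$, whose general fibre is one orbit under the antidiagonal action of $G$ and the exchange of factors. Such maps are classical. Monomial maps on products of Fermat varieties underlie the inductive structure of Shioda and Katsura \cite{shiodakatsura}, and Schoen \cite{schoen} used quotients of this type to construct algebraic cycles on powers of a cyclic cover. The motivic counterpart is the invertibility of Fermat motives, for which see Otsubo--Yamazaki \cite{otsuboyamazaki}. We are not aware of an earlier application of \eqref{eq:key} to Ceresa cycles.

\section{Beauville's curve}\label{s:D9}

The same equations recover the results of \cite{beauville} and \cite{beauvilleschoen}.

\begin{proposition}
Let $e$ be the point at infinity of $D^9$. Then $\kappa_e(D^9)$ is torsion in $\CH_1(J)$.
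\end{proposition}

\begin{proof}
As above, it suffices to work over $\Q(\zeta_9)$. Let $U$ be the curve $y^3=x(x^3+1)$, and let $G=\mu_9$ act by $\zeta\cdot(x,y)=(\zeta^3x,\zeta y)$. Define special subgroups as before, with only $\mu_3$ in type (a). Lemma \ref{l:reduction} and case (a) of Lemma \ref{l:relations} hold with the same proofs.

For case (b), put $t_i=x_i^3$. Where $x_3\neq0$, cube the equations \eqref{eq:key} and cancel $x_1x_2=x_3^2$ from the second. This gives \eqref{eq:line} again, and as before the components of $Z$ meeting this open set are the curves $h\Delta$, $h\in H$, with multiplicity $2$. The remaining components are $\{o\}\times U\times\{o\}$ and $U\times\{o\}\times\{o\}$, where $o=(0,0)$. Their classes are killed by $3$, since $x$ has divisor $3(o)$ on $U$. So Lemma \ref{l:relations} holds with $6$ in place of $2$.

A counterexample to Lemma \ref{l:characters} would consist of three distinct units of $\Z/9\Z$ with sum zero. These would be congruent modulo $3$, and so would form the set $\{1,4,7\}$ or $\{2,5,8\}$. Neither has sum zero. We conclude as in the proof of Theorem \ref{thm:main}.
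\end{proof}

\subsection{Future directions}

For $y^3=x^n+1$ with $n\geq7$ prime to $3$, Lemmas \ref{l:reduction} and \ref{l:relations} remain true, but Lemma \ref{l:characters} fails for $(a_1,a_2,a_3)=(1,2,n-3)$. The method thus gives no further examples in this family. We have also made no attempt to optimize the bound $6m^2$. Shnidman and Sweeting \cite{shnidmansweeting} obtain lower bounds for the orders of torsion Ceresa cycles in another family of curves $y^3=f(x)$, and it would be interesting to know the exact orders for $D^9$, $D^{12}$ and $D^{15}$.

\end{document}
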